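\documentclass[12pt]{article}
\usepackage[left=1.2in,top=.9in,right=1.2in,bottom=.9in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\SK}{\mathrm{SK}_1}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Nrd}{Nrd}
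\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}

\title{Reduced Whitehead groups of algebras over curves over higher local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be the function field of a curve over a local field of any dimension $m\geq 1$, with last residue characteristic $p$. Let $D/F$ be a central division algebra of degree prime to $p$. We prove that $\SK(D)$ is finite, and identify it with the group of compatible local classes along the special fiber of a model. For $m=1$ it is trivial, with no condition on the exponent or on roots of unity. Over an arbitrary complete discretely valued field we compute the obstruction to this local-global principle. For $m=5$ the obstruction is non-zero for a suitable algebra of exponent $p$.
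\end{abstract}

\section{Introduction}

Commutators in a central simple algebra $A$ have reduced norm one. The reduced Whitehead group $\SK(A)=\mathrm{SL}_1(A)/[A^*,A^*]$ measures the failure of the converse. It vanishes over local and global fields and for algebras of square-free index (\cite{NM}, \cite{W}). Platonov showed that it need not vanish over $\Q_p((x))((y))$ (\cite{Pl}), and Suslin asked whether it always vanishes in cohomological dimension three (\cite{Sus}).

Bhaskhar answered Suslin's question for algebras of prime exponent $\ell\neq p$ over function fields of $p$-adic curves containing the roots of unity of order $\ell^2$ (\cite{Bh}). A unitary analogue in exponent two is due to Pei (\cite{Pei}).

The $p$-adic fields begin the series of higher local fields. A $0$-dimensional local field is a finite field, and an $m$-dimensional local field is a complete discretely valued field whose residue field is an $(m-1)$-dimensional local field. Platonov's algebras are defined over $\Q_p((x))(y)$, so vanishing fails for curves over such fields once $m\geq 2$. We ask instead for a computation.

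\begin{question}\label{question}
Let $F$ be the function field of a curve over a complete discretely valued field $K$. Is $\SK(D)$ determined by the corresponding groups over the completions of $F$? Is it finite when $K$ is a higher local field?
\end{question}

The local groups have been used to study the Hasse principle for torsors under $\mathrm{SL}_1(D)$ by Colliot-Th\'el\`ene, Harbater, Hartmann, Krashen, Parimala and Suresh (\cite{CHHKPS}, \cite{Sur}). Question \ref{question} concerns the global group itself.

In this paper we answer both parts affirmatively when $K$ is a local field of any dimension $m$ and $\deg D$ is prime to the last residue characteristic $p$ (Theorem \ref{main}). More precisely, $\SK(D)$ is finite and there is an exact sequence
\begin{equation}\label{LG}
0\to \SK(D)\to \prod_{\eta}\SK(D_\eta)\to \prod_{P}\SK(D_P),
\end{equation}
where $\eta$ runs over the components and $P$ over the double points of the special fiber of a suitable model. For $m=1$ the local groups vanish. This gives Bhaskhar's theorem for every exponent prime to $p$ and without roots of unity.

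For an arbitrary $K$ with residue characteristic prime to $\deg D$, we show that (\ref{LG}) is still exact in the middle, and we compute the kernel on the left in terms of $K_2$ (Theorem \ref{MV}). This kernel can be non-zero, even when $K$ is a $5$-dimensional local field and $D$ has exponent $p$ (Theorem \ref{example}). So the principle does not extend to all $K$, and the hypothesis on $p$ cannot be dropped. We do not settle Suslin's question for general fields, nor the case $p\mid\deg D$ for $m\leq 4$.

The idea is to patch $K$-theory rather than commutators. Modules over an order on a curve have unobstructed deformations. Hence the $K$-theory with finite coefficients of an order on a model can be computed on the special fiber. Here we combine the rigidity argument of Suslin and Gabber (\cite{Ga}, \cite{SV}) with the left Kan extension argument of Bhatt, Lurie and Mathew (\cite{EHKSY}, Appendix A). The resulting obstruction vanishes if, over the branch fields of Harbater and Hartmann (\cite{HH}), $K_2(D)$ is generated by transfers from splitting fields. We prove this generation statement over higher local fields of every dimension, in degree prime to $p$. In dimension at most three, closely related results were obtained by Matsukawa (\cite{Ma}).

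The second section contains the lemmata on rigidity and on $K_2$. The third fixes a model and constructs a regular order on it. The fourth and fifth sections study closed points and codimension one points, and the sixth patches this information. The seventh gives the counterexample. The last section proves finiteness and the main theorem.

\section{Lemmata}

\subsection{Notations and terminology}

Throughout, $\ell$ is a prime invertible in all rings considered. We write $\bK$ for connective $K$-theory, $\KK$ for non-connective $K$-theory and $\bG$ for the $K$-theory of coherent modules. A map of spectra is an \emph{$\ell$-equivalence} if it is an equivalence modulo $\ell$, that is, if its fiber has uniquely $\ell$-divisible homotopy groups. A ring is \emph{regular} if it is noetherian of finite global dimension. We use the following facts.

\begin{itemize}
\item[(F1)] For a ring $B$, the groups $\pi_j\KK(B[t])/\pi_j\KK(B)$ are uniquely $\ell$-divisible. Dividing by a nilpotent ideal induces an $\ell$-equivalence on $\bK$ and $\KK$, and $\KK/\ell$ satisfies excision for ideals (\cite{We}).
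\item[(F2)] If $x\in B$ is a normal non-zero-divisor and $B$, $B/x$ are regular, there is a natural fiber sequence $\bK(B/x)\to\bK(B)\to\bK(B[1/x])$. If $B$ is regular, then $\bK(B[x;\sigma])\simeq\bK(B)$. For a crossed product of a regular ring $B$ by a lattice $\Gamma$, the spectrum $\bK(B*\Gamma)$ is the homotopy orbit spectrum $\bK(B)_{h\Gamma}$ (\cite{Q}, \cite{Wal}).
\item[(F3)] For a coherent sheaf of algebras $\cA$, the functor $U\mapsto\KK(U,\cA)$ satisfies Nisnevich descent. For $U$ quasi-projective over a ring, its connective cover is the $K$-theory of locally projective $\cA$-modules of finite type (\cite{TT}, whose arguments apply to perfect complexes of $\cA$-modules).
\end{itemize}

Let $A$ be a central simple algebra over a field $L$, of degree invertible in $L$. The group $\SK(A)$ is the kernel of $\Nrd:K_1(A)\to L^*$. It is killed by $\deg A$. For a finite separable splitting field $E$, let
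\[\theta_E:K_2(E)\simeq K_2(A_E)\xrightarrow{\tr_{E/L}}K_2(A).\]
Let $T(A)$ be the subgroup generated by the images of all the $\theta_E$. The quotient $K_2(A)/T(A)$ is killed by $\deg A$. If $A$ is a division algebra and $E$ a maximal subfield, $\theta_E$ is induced by the inclusion. Every element of a division algebra lies in a maximal subfield. So the projection formula shows that $T(A)$ contains $\tr_{L'/L}(g\cdot y)$ for $L'/L$ finite separable, $g\in K_1(A_{L'})$ and $y\in L'^*$.

\begin{lemma}[Low degrees]\label{low}
Let $C\to L$ be a homomorphism from a commutative ring to a field such that $C^*\to L^*/L^{*\ell}$ is onto. Let $B$ be a $C$-algebra such that $A=B\otimes_CL$ is central simple and $\bK(B)\to\bK(A)$ is an $\ell$-equivalence. Then $K_1(B)\{\ell\}\simeq K_1(A)\{\ell\}$, where $\{\ell\}$ denotes $\ell$-primary torsion, and $K_2(B)/\ell^a\simeq K_2(A)/\ell^a$ for all $a$.
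\end{lemma}

\begin{proof}
The map $K_2(C)\to K_2(L)/\ell^a$ is onto, and $K_2(L)\to K_2(A)$ has torsion cokernel. So $K_2(B)\to K_2(A)$ is onto after tensoring with $\Q_\ell/\Z_\ell$. Compare the exact sequences
\[0\to K_2\otimes\Q_\ell/\Z_\ell\to K_2(-;\Q_\ell/\Z_\ell)\to K_1\{\ell\}\to0\]
for $B$ and $A$. The middle map is bijective and the left one is onto, so the right one is bijective. The same sequences with coefficients $\Z/\ell^a$ now give the second claim.
\end{proof}

\subsection{Rigidity}

Let $R$ be a noetherian henselian local ring with residue field $\kappa$. Let $\cX$ be either $\Spec R$ or a flat projective curve over $R$. Let $\cA$ be a sheaf of $\cO_\cX$-algebras, locally free of finite rank. For a commutative $R$-algebra $R'$, set $\bK_\cA(R')=\bK(\cX_{R'},\cA_{R'})$.

Fix $j$ and put $\cF=\pi_j(\bK_\cA/\ell)$. This functor is killed by $\ell^2$ and commutes with filtered colimits. It is homotopy invariant by (F1) and (F3).

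\begin{lemma}[cf. \cite{Ga}; \cite{SV}, Section 4]\label{sections}
Let $Y$ be an affine scheme, \'etale over $\mathbb{A}^1_R$. If two sections $s_0,s_1\in Y(R)$ agree over $\kappa$, then $s_0^*=s_1^*:\cF(Y)\to\cF(R)$.
\end{lemma}

\begin{proof}
We first choose a compactification. Embed $Y$ as an open subscheme of a scheme $Y_1$ finite over $\mathbb{P}^1_R$. The maps $H^1(Y_1,\cO((r-1)s_0))\to H^1(Y_1,\cO(rs_0))$ are surjections of finite $R$-modules, hence bijective for large $r$. So $\cO(rs_0)$ has a section generating it along $s_0$. This defines $h:Y_1\to\mathbb{P}^1_R$ with $h^*(\infty)=rs_0$.

Over the complement of $h(Y_1\setminus Y)$, the map $h$ is proper and quasi-affine, hence finite. The preimage $Y'\subseteq Y$ of this complement contains both sections. Let $\overline Y$ be the Stein factorization of $h$. It contains $Y'$ as an open subscheme, with complement $Z$ say, and $s_0$ is an ample divisor on it.

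Let $\mathfrak d\subset Y'$ be a relative effective Cartier divisor, finite over $R$. Restriction to $\mathfrak d$ followed by transfer defines $\phi_{\mathfrak d}:\cF(Y)\to\cF(R)$. Line bundles on $\mathfrak d$ are trivial, so the additivity theorem gives $\phi_{\mathfrak d+\mathfrak d'}=\phi_{\mathfrak d}+\phi_{\mathfrak d'}$.

Such a divisor has a class in the group $\Pic(\overline Y,Z)$ of line bundles trivialized along $Z$. Suppose $\mathfrak d_0$ and $\mathfrak d_1$ have the same class. They are then cut out by sections $\sigma_0,\sigma_1$ of one line bundle which agree and are invertible on $Z$. The zero scheme of $(1-t)\sigma_0+t\sigma_1$ lies in $Y'\times\mathbb{A}^1$, and is therefore finite and flat over $\mathbb{A}^1_R$. Homotopy invariance gives $\phi_{\mathfrak d_0}=\phi_{\mathfrak d_1}$. Since $s_0$ is ample, every element of $\Pic(\overline Y,Z)$ has the form $[\mathfrak d]-r[s_0]$.

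By the Kummer sequence, $\Pic(\overline Y,Z)/\ell^2$ embeds in $H^2_{\text{\'et}}(\overline Y,\iota_!\mu_{\ell^2})$, where $\iota:Y'\to\overline Y$. By proper base change this group can be computed on the closed fiber, where $[s_0]-[s_1]$ vanishes. Thus $[s_0]-[s_1]$ is divisible by $\ell^2$, and $\phi_{s_0}=\phi_{s_1}$.
\end{proof}

\begin{proposition}[Rigidity]\label{rigid}
Let $R\to R'$ be a local homomorphism to a henselian local ring with the same residue field. Then $\bK_\cA(R)\to\bK_\cA(R')$ is an $\ell$-equivalence.
\end{proposition}

\begin{proof}
First let $R'=R[x]^h$, the henselization at the origin of the closed fiber. Then $\cF(R)\to\cF(R')$ is split injective. An element of $\cF(R')$ comes from an affine \'etale neighbourhood $Y$ of the origin. Apply Lemma \ref{sections} over $R'$ to the tautological section and the zero section of $Y_{R'}$. It shows that the element comes from $\cF(R)$. By induction the proposition holds for the rings $R[x_1,\dots,x_d]^h$, that is, for henselizations of smooth $R$-schemes at $\kappa$-points.

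In general, let $\mathcal I$ be the category of local $R$-homomorphisms $C\to R'$ with $C$ of this form. It has the initial object $R$ and binary coproducts, so it is sifted. It suffices to prove that
\begin{equation}\label{kan}
\operatorname*{colim}_{\mathcal I}\bK_\cA(C)\simeq\bK_\cA(R'),
\end{equation}
since the diagram on the left is constant modulo $\ell$.

Let $\cM$ be the stack over $R$ of flags $0=M_0\subseteq\dots\subseteq M_q$ of $\cA$-modules whose successive quotients are locally projective of finite type. It is algebraic and locally of finite presentation, with affine diagonal. Indeed, the stack of flags of vector bundles has these properties, $\cA$-module structures are parametrized by a relatively affine scheme, and local projectivity is an open condition. Across a square-zero extension, such a flag lifts locally on $\cX$, and any two lifts are locally isomorphic. The obstruction to a global lift lies in an $H^2$ of a coherent sheaf, which is zero. Hence $\cM$ is smooth.

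The homotopy fiber of $\operatorname{colim}_{\mathcal I}\cM(C)\to\cM(R')$ over $\xi$ is the classifying space of the category of factorizations $\Spec R'\to\Spec C\to\cM$ of $\xi$. By (\cite{LMB}, Th\'eor\`eme 6.3) and Hensel's lemma, $\xi$ lifts to a smooth affine chart $V\to\cM$. Henselizing $V$ gives an object $o$ of this category. Every object has a product with $o$, namely the henselization of $\Spec C\times_\cM V$. The two projections contract the classifying space.

So the analogue of (\ref{kan}) holds in each degree of Waldhausen's $S_\bullet$-construction. Sifted colimits commute with geometric realization, and for connective spectra they are computed on underlying spaces. This proves (\ref{kan}).
\end{proof}

\subsection{$K_2$ over iterated henselian fields}

Let $L=L_r,\dots,L_0$ be fields such that $L_i$ is henselian and discretely valued with residue field $L_{i-1}$. Let $\cO_L$ be the ring of the composite valuation, and let $t_i\in\cO_L$ lift a parameter of $L_i$. Let $W_0$ be a regular henselian local ring with a local homomorphism to $\cO_L$ which is an isomorphism on residue fields. Set $C_r=W_0[T_1^{\pm1},\dots,T_r^{\pm1}]$, and map it to $L$ by $T_i\mapsto t_i$.

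A \emph{graded model} is a $\Q^r$-graded $C_r$-algebra $\cD=W*\Gamma$ with the following properties. Its support is a lattice $\Gamma\supseteq\Z^r$. Each component $\cD_\gamma$ with $\gamma\in\Gamma$ contains a unit. The ring $W=\cD_0$ is commutative, local and finite \'etale over $W_0$.

\begin{lemma}\label{graded}
For a graded model $\cD$, the algebra $\cD_L=\cD\otimes_{C_r}L$ is a division algebra, and $\bK(\cD)\to\bK(\cD_L)$ is an $\ell$-equivalence.
\end{lemma}

\begin{proof}
For $r=0$ this is Proposition \ref{rigid}. For $r>0$, let $\cD'\subset\cD$ be the sum of the components whose degree has last coordinate zero. Let $x$ be a homogeneous unit whose degree has least positive last coordinate. Then $\cD^+=\cD'[x;\sigma]$ is finite and free over $C_{r-1}[T_r]$, and $\cD=\cD^+[1/x]$.

Let $\Lambda$ be the base change of $\cD^+$ to the discrete valuation ring of $L$. A power of $x$ is a unit multiple of $t_r$, and $\Lambda/x=\cD'_{L_{r-1}}$ is a division algebra by induction. So $\Lambda$ is a non-commutative discrete valuation ring with $\Lambda[1/x]=\cD_L$.

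The maps $\cD^+\to\cD'\to\Lambda/x$ induce $\ell$-equivalences, by (F2) and induction. So does $\Lambda\to\Lambda/x$, by Proposition \ref{rigid} and (F1). Hence so does $\cD^+\to\Lambda$. Now compare the localization sequences for $x$.
\end{proof}

\begin{lemma}\label{bivectors}
Let $\Gamma$ be a lattice, $\chi:\Gamma\to\Z/\ell$ a non-zero homomorphism, and $\omega:\wedge^2\Gamma\to\Z/\ell^a$ a surjection, where $a\geq0$. Then $\ker\omega$ is generated by the elements $\gamma\wedge\gamma'$ with $\omega(\gamma,\gamma')=0$ and $\chi(\gamma)\neq0$.
\end{lemma}

\begin{proof}
Let $S$ be the subgroup they generate. The $\gamma$ with $\chi(\gamma)\neq0$ span $\Gamma$. This settles the case $a=0$. Otherwise it gives $e,e'$ with $\omega(e,e')=1$ and $\chi(e)\neq0$. Subtracting a multiple of $e$ from $e'$, we may assume $\chi(e')=0$.

We have $\Gamma=\Z e+\Z e'+\Gamma'$, where $\Gamma'$ is the orthogonal of $e$ and $e'$. Let $v,w\in\Gamma'$, and let $c\in\Z$ lift $\omega(v,w)$. The group $S$ contains $e\wedge v$, $(e+e')\wedge v$ and $e\wedge\ell^ae'$. It contains $(e+v)\wedge(w-ce')$ if $\chi(v)=0$, and $(e'+v)\wedge(w+ce)$ otherwise. In both cases $v\wedge w\equiv c\,e\wedge e'$ modulo $S$. So $\wedge^2\Gamma/S$ has at most $\ell^a$ elements.
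\end{proof}

\begin{proposition}[Generation by transfers]\label{transfers}
Suppose $L_0$ is finite of characteristic $p\neq\ell$. Then $K_2(A)=T(A)$ for every central simple $L$-algebra $A$ of $\ell$-power degree.
\end{proposition}

\begin{proof}
We may assume $A$ is a division algebra. Take for $W_0$ the unramified extension of $\Z_{(p)}^h$ with residue field $L_0$.

\emph{A graded model for $A$.} Adjoin all $\ell$-power roots of the $t_i$ to the maximal unramified extension of $L$ for the composite valuation. The resulting field has absolute Galois group of order prime to $\ell$. So $A$ is Brauer equivalent to a crossed product $L'*_cG$, where $G=\Gal(L'/L)$, the cocycle $c$ takes values in $\mu_N$, and
\[L'=C'\otimes_{C_r}L,\qquad C'=W'[T_1^{\pm1/N},\dots,T_r^{\pm1/N}].\]
Here $N$ is a power of $\ell$ and $W'\supset\mu_N$ is a finite unramified extension of $W_0$.

The algebra $C'*_cG$ is graded and Azumaya over $C_r$. Its part of degree zero, $W'*_cG$, is separable over $W_0$. Since $L_0$ is finite, this part is a product of matrix algebras over unramified extensions of $W_0$. Let $e$ be a primitive idempotent in it. Then $\cD=e(C'*_cG)e$ is a graded model $W*\Gamma$ with center $C_r$, and $\cD_L\simeq A$.

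By Lemmata \ref{graded} and \ref{low}, $K_2(\cD)\to K_2(A)/T(A)$ is onto. It therefore suffices to show that $K_2(\cD)$ is generated by the image of $K_2(W)$ and by symbols of commuting homogeneous units.

\emph{Computing $K_2(\cD)$.} By (F2) there is a spectral sequence
\[H_i(\Gamma,K_j(W))\Longrightarrow K_{i+j}(\cD).\]
Its differential $d_2$ from $H_2(\Gamma,\Z)=\wedge^2\Gamma$ to the coinvariants $(W^*)_\Gamma$ is, up to sign, the commutator pairing $\omega$ of homogeneous units. Thus $K_2(\cD)$ is filtered by a quotient of $K_2(W)$, a quotient of $H_1(\Gamma,W^*)$ and a subgroup of $\ker\omega$.

The lattice $\Gamma$ acts through the cyclic $\ell$-group $\Gal(W/W_0)$. Write $\Gamma=\Gamma_0\oplus\Z\varphi$ with $\Gamma_0$ acting trivially. Then
\[H_1(\Gamma,W^*)=(W^*)^\varphi\oplus\bigl(\Gamma_0\otimes(W^*)_\varphi\bigr).\]
This group is generated by the classes of the symbols $\{u,x\}$, with $u\in W^*$ and $x$ a homogeneous unit commuting with $u$.

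The norm identifies $(W^*)_\Gamma$ with $W_0^*$, and the image of $\omega$ is killed by $N$. So this image is a cyclic $\ell$-group. Let $\chi:\Gamma\to\Z/\ell$ be the coefficient of $\varphi$. If $\chi(\gamma)\neq0$, then $(W^*)_\Gamma=W^*/(\gamma-1)W^*$. If moreover $\omega(\gamma,\gamma')=0$, we can multiply a unit of degree $\gamma'$ by an element of $W^*$ to make it commute with a unit of degree $\gamma$. Their symbol maps to $\pm\gamma\wedge\gamma'$. Lemma \ref{bivectors} finishes the proof.
\end{proof}

\section{Reductions and strategies}

\subsection{The set-up}

Let $K$ be a complete discretely valued field, with ring of integers $\cO_K$, parameter $t$ and arbitrary residue field $k$. Let $F$ be a function field in one variable over $K$. Let $D/F$ be a central division algebra of degree $n$ invertible in $k$. Our statements decompose along the primary decomposition of $D$, so in the proofs $n$ is a power of $\ell$.

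By \cite{Li}, $F$ has a regular projective model $\cX/\cO_K$ with the following property. The reduced special fiber and the ramification locus of $D$ together form a divisor $\mathcal H$ with strict normal crossings. Fix any such model, with generic fiber $X$ and special fiber $i:X_0\to\cX$. Let $N_0$ be the set of generic points of $X_0$. Let $S_0$ be the set of points lying on two components of $X_0$.

For $x\in X_0$, let $R_x=\cO^h_{\cX,x}$ and let $F_x$ be its fraction field. A \emph{branch} is a pair $(P,\eta)$ with $\eta\in N_0$ and $P\in\overline\eta$ a closed point. The \emph{branch field} $F_{P,\eta}$ is the henselization of $F_P$ at the valuation defined by $\eta$. It is an unramified algebraic extension of $F_\eta$, and its residue field is the henselization of $k(\eta)$ at $P$. We write $D_x$ and $D_{P,\eta}$ for the scalar extensions of $D$.

Replacing $F_\eta$ by its completion does not change $\SK(D_\eta)$. To see this, apply Proposition \ref{rigid} and (F2) to a maximal order, and then use Lemma \ref{low}.

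\subsection{A regular order}

At a closed point $P$, choose parameters $\pi,\delta$ of $R_P$ among which are the local equations of the components of $\mathcal H$ through $P$.

\begin{proposition}\label{order}
There is a locally free sheaf of algebras $\cA$ on $\cX$, with generic stalk a matrix algebra over $D$ of $\ell$-power degree, having the following property. For each closed point $P$, the ring $\cA\otimes R_P$ is Morita equivalent to a finite free $R_P$-algebra $\Lambda$ of $\ell$-power rank with commuting normal elements $\pi',\delta'$ such that
\begin{enumerate}
\item $\pi$ is a power of $\pi'$, and $\delta$ is a power of $\delta'$;
\item $\Lambda/\pi'$ is free over $R_P/\pi$, and $\Lambda/\delta'$ is free over $R_P/\delta$;
\item the rings $\Lambda$, $\Lambda/\pi'$, $\Lambda/\delta'$ and $\Lambda/(\pi',\delta')$ are regular.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\rho:\mathcal Y\to\cX$ be the stack obtained by extracting an $n$-th root of each component of $\mathcal H$. Over $R_P$ it is $[\Spec R'/\mu_n^s]$, where the regular ring $R'$ is obtained by adjoining $n$-th roots of the $s\leq2$ local equations. We first extend $D$ to an Azumaya algebra $\cB$ on $\mathcal Y$.

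On the regular curve $\cX\setminus\mathcal H$, take a maximal order. At the generic point of a component of $\mathcal H$, with parameter $\pi$ and residue field $\kappa$, let $J$ be the radical of a maximal order $J^0$. Write $J^e=\pi J^0$, so that $e\mid n$. Take the $\Z/n$-graded order
\[\bigoplus_{a=0}^{n-1}J^{\lceil-ea/n\rceil}\,\pi^{a/n}\ \subset\ D\otimes_FF(\pi^{1/n}).\]
Its reduction modulo $\pi^{1/n}$ is the fiber at $\pi=1$ of $\bigoplus_{j\in\Z}J^j/J^{j+1}$. The latter is an Azumaya algebra over $\kappa[\pi^{\pm1}]$, because $D$ is tame.

These orders define a reflexive sheaf of algebras $\cB$. It is locally free since $\mathcal Y$ is regular of dimension two. It is Azumaya in codimension one, hence everywhere.

Let $\mathcal V$ be the sum of the line bundles $\cO(\sum a_iH_i/n)$ with $0\leq a_i<n$, where the $H_i$ are the components of $\mathcal H$. Set $\cA=\rho_*(\cB\otimes\mathcal End\,\mathcal V)$. Over $R_P$, the sheaf $\cB$ is a $(\Z/n)^s$-graded Azumaya $R'$-algebra $B$, and $\cA$-modules are equivalent to graded $B$-modules.

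Let $\Lambda$ be the endomorphism ring of the sum of all the shifts of $B$. Multiplication by the two parameters of $R'$ defines $\pi'$ and $\delta'$. Modules over the four rings in (3) are graded modules over Azumaya algebras over the corresponding regular quotients of $R'$. The assertions follow.
\end{proof}

\subsection{Strategy}

We shall compute $K_1(D)$ from the Nisnevich cohomology of $X_0$. Since $X_0$ is a curve, there are two contributions: $H^0$ of the local groups $K_1$, and $H^1$ of the local groups $K_2$. Section 4 reduces both to the finite graph with vertices $N_0\cup S_0$. Section 5 gives a criterion for the second contribution to vanish modulo $n$.

\section{At closed points}

Surjectivity statements for $\SK$ of the following kind appear in (\cite{Sur}, Section 9).

\begin{proposition}\label{closed}
Let $(P,\eta)$ be a branch. Then $\SK(D_P)\to\SK(D_{P,\eta})$ is bijective, and so is $K_2(\Lambda[1/\pi\delta])/n\to K_2(D_{P,\eta})/n$. In particular $K_2(D_P)\to K_2(D_{P,\eta})/n$ is onto.
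\end{proposition}

\begin{proof}
Let $\pi$ define $\eta$. By Proposition \ref{rigid} and (F1), the quotient maps among the four rings of Proposition \ref{order}(3) induce $\ell$-equivalences. By localization in $\delta'$, so does $\Lambda[1/\delta]\to(\Lambda/\pi')[1/\delta]$.

Let $V$ be the discrete valuation ring of $F_{P,\eta}$. Then $(\Lambda/\pi')[1/\delta]=\Lambda_V/\pi'$, and $\Lambda_V\to\Lambda_V/\pi'$ induces an $\ell$-equivalence by rigidity. Hence so does $\Lambda[1/\delta]\to\Lambda_V$. By localization in $\pi'$, the map $\bK(\Lambda_C)\to\bK(D_{P,\eta})$ is an $\ell$-equivalence, where $C=R_P[1/\pi\delta]$.

The units of $C$ generate $F_{P,\eta}^*$ modulo $\ell$-th powers. So Lemma \ref{low} gives the statement on $K_2$. It also shows that the composite
\[K_1(\Lambda_C)\{\ell\}\to K_1(D_P)\{\ell\}\to K_1(D_{P,\eta})\{\ell\}\]
is bijective.

We check that the first map is onto. The ring $C$ is Dedekind, and the residues on $K_1(D_P)$ take values in torsion-free groups. So a torsion element of $K_1(D_P)$ lifts to $K_1(\Lambda_C)$. The kernel of $K_1(\Lambda_C)\to K_1(D_P)$ is $\ell$-primary torsion, because $\Lambda_C$ is Azumaya of $\ell$-power rank and $K_1(C)=C^*$.

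Thus the second map is bijective. It is compatible with reduced norms, which proves the first assertion.
\end{proof}

For $P\in S_0$ lying on $\overline\eta$ and $\overline{\eta'}$, we thus have maps from $\SK(D_\eta)$ and $\SK(D_{\eta'})$ to $\SK(D_P)$. Fix an ordering of $N_0$. The differences of these maps define the last arrow in (\ref{LG}).

\section{At codimension one points}

\begin{proposition}[Approximation]\label{approx}
Let $\eta\in N_0$ and let $P_1,\dots,P_s$ be distinct closed points of $\overline\eta$. The image of $K_2(D_\eta)\to\prod_jK_2(D_{P_j,\eta})/n$ contains the image of $\prod_jT(D_{P_j,\eta})$.
\end{proposition}

\begin{proof}
Let $E/F_{P_1,\eta}$ be a finite separable splitting field. The group $K_2(E)$ is generated by symbols $\{u,y\}$ with $u$ a unit for the discrete valuation. So it suffices to obtain $(\theta_E\{u,y\},0,\dots,0)$.

Write $E=E'F_{P_1,\eta}$ with $E'/F_\eta$ finite separable. Then $\prod_jE'\otimes_{F_\eta}F_{P_j,\eta}=\prod_cE'_c$, where $c$ runs over the places above the $P_j$ of the residue field $\overline{E'}$. Each $E'_c$ is unramified over $E'$, with residue field the henselization of $\overline{E'}$ at $c$. One of them, say $E'_{c_0}$, is $E$.

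Let $\mathfrak O$ be a maximal order of $D_{E'}$, and $\mathfrak O_c$ its base change to the discrete valuation ring of $E'_c$. The order $\mathfrak O_{c_0}$ is hereditary in a split algebra. So it contains a unit $g$ of reduced norm $u$.

Let $\varpi$ be a parameter of $E'$, and apply weak approximation to the $\overline{E'}$-vector space $\mathfrak O/\varpi$. We find $\tilde g\in\mathfrak O^*$ whose reduction is close to that of $g$ at $c_0$, and close to $1$ at the other places $c$. An element of $\mathfrak O_c$ whose reduction is sufficiently close to $1$ is an $n$-th power. This follows by applying Hensel's lemma twice in the commutative subalgebra it generates. So the class of $\tilde g$ in $K_1(D_{E'_c})/n$ is $u$ for $c=c_0$, and is trivial otherwise.

Choose $\tilde y\in E'^*$ equal to $y$ modulo $E^{*n}$. Transfers commute with base change, so $\tr_{E'/F_\eta}(\tilde g\cdot\tilde y)$ has the required image.
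\end{proof}

\section{Patching}

Let $\cE_D$ be the Nisnevich sheaf of spectra $U\mapsto\bK(U\times_\cX\Spec F,D)$ on $\cX$. Set
\[\mathbb H(D)=R\Gamma(X_0,i^*\cE_D),\qquad\cK_j^D=\pi_j(i^*\cE_D).\]
The stalk of $\cK_j^D$ at $x$ is $K_j(D_x)$. Recall that $X_0$ has Nisnevich cohomological dimension at most one. Call a spectrum \emph{negligible} if its homotopy groups in degrees $\geq0$ are uniquely $\ell$-divisible.

\begin{proposition}\label{patch}
The fiber $\Delta(D)$ of $\bK(D)\to\mathbb H(D)$ is negligible.
\end{proposition}

\begin{proof}
Let $\iota:X\to\cX$ be the inclusion. For a Nisnevich sheaf of spectra $\cG$, the fiber of $R\Gamma(\cX,\cG)\to R\Gamma(X_0,i^*\cG)$ is $\Delta(\cG)=R\Gamma(\cX,\iota_!\iota^*\cG)$.

Let $\cE=\KK(-,\cA)$, and let $\cG$ be the fiber of $\cE\to\cE_D$. The homotopy sheaves of $\iota^*\cG$ are direct sums of sheaves supported at closed points of $X$. The closure in $\cX$ of such a point is a henselian local scheme, and extension by zero has trivial stalk at its closed point. So $\Delta(\cG)=0$ and $\Delta(D)\simeq\Delta(\cE)$.

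Now consider
\[\KK(\cX,\cA)\xrightarrow{\ \alpha\ }R\Gamma(X_0,i^*\cE)\xrightarrow{\ \beta\ }\KK(X_0,\cA|_{X_0}).\]
Relative $K$-groups in degrees $\geq0$ are the same for $\bK$ and $\KK$. So Proposition \ref{rigid}, applied to $\cO_K\to k$, shows that the fiber of $\beta\alpha$ is negligible.

By (F3), $\beta$ is induced by a map of sheaves on $X_0$. Its stalks are the maps $\KK(\cA\otimes R)\to\KK(\cA\otimes R/t)$, with $R$ a henselian local ring of an \'etale $\cX$-scheme. These have negligible fibers, again by Proposition \ref{rigid}. The descent spectral sequence shows that the fiber of $\beta$ is negligible.

Finally, $\Delta(\cE)$ is the fiber of a map from the first negligible spectrum to the second. It is therefore negligible.
\end{proof}

\begin{theorem}\label{MV}
Let $K$ be any complete discretely valued field, and let the degree $n$ of $D$ be invertible in its residue field. There is an exact sequence
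\begin{multline*}
\prod_{x\in N_0\cup S_0}K_2(D_x)/n\to\prod_{(P,\eta),\ P\in S_0}K_2(D_{P,\eta})/n\\
\to\SK(D)\to\prod_{\eta\in N_0}\SK(D_\eta)\to\prod_{P\in S_0}\SK(D_P),
\end{multline*}
whose first map sends $(z_x)$ to $(z_\eta-z_P)$.
\end{theorem}

\begin{proof}
By Proposition \ref{patch}, the kernel of $K_1(D)\to\pi_1\mathbb H(D)$ is $\ell$-divisible. It lies in $\SK(D)$, so it is zero. The map $K_0(D)\to\pi_0\mathbb H(D)$ is injective, by ranks. Hence
\[Q(D):=\pi_1\mathbb H(D)/K_1(D)\simeq\pi_0\Delta(D)\]
is uniquely $\ell$-divisible.

The group $\pi_1\mathbb H(D)$ is an extension of $H^0(X_0,\cK_1^D)$ by $H^1(X_0,\cK_2^D)$. Let $r_D:K_1(D)\to H^0(X_0,\cK_1^D)$ be the restriction. We obtain an exact sequence
\begin{equation}\label{snake}
0\to\ker r_D\to H^1(X_0,\cK_2^D)\to Q(D)\to\coker r_D\to0.
\end{equation}

Take first $D=F$. On a small open subset $U$ of a component of $X_0$, a section of $\cK_1^F$ is a power of a parameter times a section of $i^*\cO_\cX$. So a global section defines compatible elements of the completed patching fields of \cite{HH}, attached to such sets $U$ and to the remaining points. By (\cite{HH}, Proposition 6.3), these come from an element of $F$. Thus $\coker r_F=0$.

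The map $\cE_F\to\cE_D$ is an equivalence after inverting $\ell$, so $Q(F)\simeq Q(D)$. By naturality of (\ref{snake}), $H^1(X_0,\cK_2^D)\to Q(D)$ is onto. Therefore $r_D$ is onto. As $\ker r_D$ is killed by $n$, we also get
\[\ker r_D\simeq H^1(X_0,\cK_2^D)/n\simeq H^1(X_0,\cK_2^D/n).\]
Let $\mathcal S$ be the kernel of the reduced norm on $\cK_1^D$. We have shown that the sequence
\begin{equation}\label{short}
0\to H^1(X_0,\cK_2^D/n)\to\SK(D)\to H^0(X_0,\mathcal S)\to0
\end{equation}
is exact.

For any Nisnevich sheaf $\cG$ of abelian groups on $X_0$, there is a localization sequence
\[0\to\bigoplus_PH^0_P(\cG)\to H^0(X_0,\cG)\to\prod_\eta\cG_\eta\to\bigoplus_PH^1_P(\cG)\to H^1(X_0,\cG)\to0.\]
Here $P$ runs over all closed points, and $H^0_P$ and $H^1_P$ are the kernel and cokernel of $\cG_P\to\prod_{\overline\eta\ni P}\cG_{P,\eta}$.

Now apply Proposition \ref{closed}. It gives $H^1_P(\cK_2^D/n)=H^1_P(\mathcal S)=0$ for $P\notin S_0$. It also gives $H^0_P(\mathcal S)=0$ for all $P$, and $H^1_P(\mathcal S)\simeq\SK(D_P)$ for $P\in S_0$. Substituting in (\ref{short}) proves the theorem.
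\end{proof}

In particular $\SK(D)\simeq\SK(D_\eta)$ whenever $X_0$ is irreducible, whatever the residue field.

\section{An example over a Tate curve}

Let $p$ be an odd prime and $k_1\neq\Q_p$ a finite extension of $\Q_p$. By local class field theory, $k_1$ has a Galois extension $M$ with group $G=(\Z/p)^3$. Let $\chi_1,\chi_2,\chi_3$ be a basis of the characters of $G$. We use an algebra of Platonov's type,
\[A=(\chi_1,t_1)\otimes(\chi_2,t_2)\otimes(\chi_3,t_3)\quad\text{over}\quad k=k_1((t_1))((t_2))((t_3)).\]
In this section $\ell=p$, and all residue fields considered have characteristic zero. For $L/k$, set $\cN(L)=K_2(A_L)/(T(A_L)+pK_2(A_L))$.

\begin{lemma}\label{nonzero}
$\cN(k)\neq0$.
\end{lemma}

\begin{proof}
The algebra $A$ has the graded model $M\rtimes\Gamma$, where $\Gamma=\frac1p\Z^3$ acts through $\Gamma/\Z^3=G$. By Lemmata \ref{graded} and \ref{low}, $K_2(A)/p\simeq K_2(M\rtimes\Gamma)/p$.

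The first non-zero homotopy group of the cofiber of the unit $\mathbb S\to\bK(M)$ is $\pi_1=M^*/\pm1$. After inverting $2$, (F2) therefore gives a surjection $K_2(M\rtimes\Gamma)\to H_1(\Gamma,M^*)$, natural for subgroups of $\Gamma$. Compose it with
\[H_1(\Gamma,M^*)\twoheadrightarrow H_1(G,M^*)\simeq H_3(G,\Z)\xrightarrow{\chi_1\cup\chi_2\cup\chi_3}\Z/p,\]
where the isomorphism is Tate's. We get a surjection $\lambda:K_2(A)\to\Z/p$.

Let $H\subset G$ have index $p$, and set $k_H=M^Hk$. The transfer $K_2(A_{k_H})\to K_2(A)$ is induced by the inclusion of the centralizer of $k_H$. This centralizer has the graded model $M\rtimes\Gamma_H$, with $\Gamma_H$ the preimage of $H$. Since $p$ is odd, $\chi_1\cup\chi_2\cup\chi_3$ vanishes on $H$. Tate's isomorphism commutes with corestriction, so $\lambda$ kills all transfers from $k_H$.

It remains to show that $\lambda$ kills $T(A)$. Let $E/k$ be a finite splitting field. Let $v$ be its valuation of rank three, and let $E_0\subset E$ be the algebraic closure of $k_1$, which is a copy of the residue field. Call $x\in E^*$ a monomial if some power of it lies in $E_0^*\,t_1^\Z t_2^\Z t_3^\Z$. Monomials generate $E^*/E^{*p}$.

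For monomials $x,y$, put $E'=E_0k(x,y)$. Its value group is $\Gamma'=\Z^3+\Z v(x)+\Z v(y)$. By the projection formula,
\[\theta_E\{x,y\}=\tr_{E'/k}(c\cdot\{x,y\})\quad\text{for some }c\in K_0(A_{E'}).\]

Choose $s_1,s_2,s_3\in E'$ whose values form a basis of $\Gamma'$. Then $A_{E'}$ is equivalent to the product of an unramified algebra and $\bigotimes_j(\psi_j,s_j)$, where $\sum_j\psi_j\otimes v(s_j)=\sum_i\chi_i\otimes v(t_i)$. As $\Gamma'/\Z^3$ is generated by two elements, $\Z^3\not\subseteq p\Gamma'$. So some $\psi_j$ is a non-zero character of $G$. Let $H$ be its kernel.

By (\cite{JW}, Section 5), the field $E'k_H$ embeds in the division algebra underlying $A_{E'}$. Hence $c$ is a transfer from $E'\otimes_kk_H$, and $\theta_E\{x,y\}$ is a transfer from $k_H$.
\end{proof}

Let $K=k((t))$ and let $X$ be the Tate curve with parameter $t^3$. The special fiber of its minimal regular model is a triangle of projective lines over $k$. Loops in the special fiber are used in a similar way for torsors in \cite{CHHKPS}.

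\begin{theorem}\label{example}
Let $F=K(X)$ and $D=A_F$, an algebra of exponent $p$ and degree $p^3$. There is a non-zero element of $\SK(D)$ which vanishes over $F_x$ for every $x\in X_0$, and over the completion of $F$ at every discrete valuation.
\end{theorem}

\begin{proof}
Let $L$ be a henselian discretely valued field with parameter $\pi$, whose valuation ring contains a coefficient field $\overline L\supseteq k$. By localization and rigidity, $K_2(A_L)/p$ is generated by $K_2(A_{\overline L})$ and $K_1(A_{\overline L})\cdot\pi$. So $\cN(\overline L)\to\cN(L)$ is onto. Residues commute with transfers, so $z\mapsto\pm\partial(z\cdot\pi)$ induces a left inverse. Thus $\cN(\overline L)\simeq\cN(L)$.

Applying this twice gives $\cN(k)\simeq\cN(F_{P,\eta})$ for $P\in S_0$. We claim that $\cN(k)$ maps onto $\cN(F_\eta)$ and $\cN(F_P)$.

We have $\cN(F_\eta)\simeq\cN(k(u))$. Let $a$ be a closed point of $\mathbb A^1_k$, and let $g\in K_1(A_{k(a)})$. The transfer of $g\cdot(u-a)$ has residue $\pm g$ at $a$ and no other residue on $\mathbb A^1_k$. So $\cN(k(u))$ is generated by $K_2(A[u])=K_2(A)$.

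The ring $R_P$ is the henselization of $\cO_K[\pi,\delta]/(\pi\delta-t)$ at the node. The residue field of a closed point $a$ of $\Spec R_P[1/t]$ is finite over $K$. The transfers of the elements $g\cdot(\pi-\pi(a))$ again realize arbitrary residues. So $\cN(F_P)$ is generated by $K_2(A\otimes_kR_P[1/t])$. By Proposition \ref{closed}, this group agrees modulo $p$ with $K_2(D_{P,\eta})$. It is therefore generated modulo $p$ by $K_2(A)$ and by products with $\pi$ and $\delta$. The claim follows.

Consequently, the cokernel of the first map of Theorem \ref{MV} surjects onto the first cohomology group of the triangle with coefficients in $\cN(k)$. This group is $\cN(k)\neq0$. So some non-zero element of $\SK(D)$ vanishes over each $F_\eta$. By Proposition \ref{closed}, it vanishes over every $F_x$. The completion of $F$ at a discrete valuation contains some $F_x$ (\cite{HHK}, Proposition 7.4).
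\end{proof}

\section{Solving the problem over higher local fields}

\begin{proposition}\label{finite}
Let $K$ be an $m$-dimensional local field, $m\geq0$, with last residue characteristic $p\neq\ell$.
\begin{enumerate}
\item[a.] For a finite dimensional $K$-algebra $B$, all the groups $\pi_j(\bK(B)/\ell)$ are finite.
\item[b.] For a coherent sheaf of algebras $\cB$ on a quasi-projective curve $Y/K$, the groups $\pi_j(\bG(Y,\cB)/\ell)$ and $\pi_j(\KK(Y,\cB)/\ell)$ are finite for $j\leq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $m$.

a. By (F1) we may assume $B$ is a division algebra. For $m=0$ the statement is Quillen's computation for finite fields. For $m>0$, apply (F2) and Proposition \ref{rigid} to the maximal order of $B$.

b. We first reduce the statement on $\KK$ to the one on $\bG$. By (F1), we may assume that $\cB$ has no nilpotent ideals. It then embeds in a product $\tilde\cB$ of maximal orders and of semisimple algebras supported at closed points. The two sheaves share an ideal for which both quotients have finite support. Excision and (a) reduce us to $\KK(Y,\tilde\cB)=\bG(Y,\tilde\cB)$.

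By localization, d\'evissage and (a), the statement on $\bG$ depends only on the division algebras underlying the simple quotients of the generic stalks of $\cB$. By restriction and transfer, tensoring with an Azumaya algebra of degree prime to $\ell$ induces an $\ell$-equivalence. So it suffices to treat one order on one curve for each division algebra $D$ of $\ell$-power degree over a function field $F/K$.

For $m=0$, take a maximal order $B$ over an affine curve. The group $K_0(B)$ is finitely generated by the Jordan--Zassenhaus theorem. For large $N$, the group $K_1(B)$ is a quotient of $\mathrm{GL}_N(B)$, and the $S$-arithmetic group $\mathrm{SL}_N(B)$ is finitely generated (\cite{BKW}). The units of the center are also finitely generated. Hence so is $K_1(B)$.

For $m>0$, take the order $\cA$ of Proposition \ref{order}. Since it is regular, there is a fiber sequence
\[\bG(X_0,\cA|_{X_0})\to\bK(\cX,\cA)\to\bG(X,\cA|_X).\]
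By Proposition \ref{rigid}, the middle term is $\ell$-equivalent to $\bK(X_0,\cA|_{X_0})$. The homotopy groups of the latter modulo $\ell$ embed in those of $\KK(X_0,\cA|_{X_0})/\ell$. We conclude by induction.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $K$ be an $m$-dimensional local field, $m\geq1$, with last residue characteristic $p$. Let $F$ be the function field of a curve over $K$, and let $D/F$ be a central division algebra of degree prime to $p$.
\begin{enumerate}
\item The group $\SK(D)$ is finite.
\item For every model $\cX$ as in Section 3, the sequence
\[0\to\SK(D)\to\prod_{\eta\in N_0}\SK(D_\eta)\to\prod_{P\in S_0}\SK(D_P)\]
is exact.
\item If $m=1$, then $\SK(D)$ is trivial.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Let $S$ be the kernel of $\Nrd:K_1(X,\cA|_X)\to F^*$. Residues vanish on torsion elements of $K_1(D)$, so $S/n$ surjects onto $\SK(D)$. The kernel of $S/n\to K_1(X,\cA|_X)/n$ is a subquotient of $\mu_n(F)$. The target is finite by Proposition \ref{finite}. So $S/n$ is finite.

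2. Each branch field carries a chain of $m+1$ henselian discrete valuations ending in a finite field of characteristic $p$. So $K_2(D_{P,\eta})=T(D_{P,\eta})$ by Proposition \ref{transfers}. By Proposition \ref{approx}, the first map of Theorem \ref{MV} is onto. This gives the exact sequence.

3. By part 2, it suffices to show that $\SK(D_\eta)=0$. Let $B$ be the division algebra underlying $D_\eta$. Let $\overline B$ be its residue algebra, and $Z$ the center of $\overline B$. Then $Z$ is a cyclic extension of the global function field $k(\eta)$. Conjugation by a parameter of $B$ induces a generator $\sigma$ of its Galois group.

An element $z\in\mathrm{SL}_1(B)$ is a unit with $N_{Z/k(\eta)}(\Nrd\overline z)=1$. The reduced norm $K_1(\overline B)\to Z^*$ is bijective. So by Hilbert 90, the class of $\overline z$ lies in $(\sigma-1)K_1(\overline B)$. Multiplying $z$ by commutators, we may assume $\overline z=1$. By Hensel's lemma, $z$ is then the $n$-th power of an element with residue $1$. The reduced norm of this element is an $n$-th root of unity with residue $1$, hence equals $1$. Since $n$ kills $\SK(B)$, the class of $z$ is trivial.
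\end{proof}

\end{document}
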